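\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tG}{\tilde\Gamma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{Stein Spaces Characterized by Finitely Many Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

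\begin{abstract}
A Stein manifold of dimension $n\ge2$ with a non-constant entire curve has finitely many holomorphic endomorphisms such that every bijection onto a connected complex space which conjugates them to holomorphic maps is biholomorphic or antibiholomorphic. In the presence of a properly embedded line, $\lfloor 3n/2\rfloor+6$ endomorphisms suffice and $\lfloor 3n/2\rfloor$ may be needed. On $\CC$ no countable family suffices. We also treat singular Stein spaces, and show that no Stein manifold without entire curves can take over the role of the line.
\end{abstract}
\maketitle

\section{Introduction}

Every isomorphism between the endomorphism semigroups of two complex spaces is the conjugation by a bijection $\varphi:X\to Y$. This observation goes back to Schreier, see \cite[Proposition 2.2]{Andrist}. Nothing is known at first about the regularity of $\varphi$, and the problem is to show that it is biholomorphic or antibiholomorphic.

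This was done by Hinkkanen \cite{Hinkkanen} for $\CC$, by Eremenko \cite{Eremenko} for Riemann surfaces with non-constant bounded functions, by Merenkov \cite{Merenkov} for bounded domains and by Buzzard and Merenkov \cite{BM} for $\CC^n$. Andrist \cite[Theorem 3.3]{Andrist} proved it for finite dimensional Stein spaces containing a properly embedded complex line. Andrist and Wold \cite{AW} applied this to manifolds with the density property, and Andrist and Kraft \cite{AK} found an algebraic version. Recently Andrist and Zwonek \cite{AZ} settled Stein manifolds which retract to a properly embedded $\CC^*$, and pseudoconvex Reinhardt domains in $\CC^2$.

These theorems assume that $\varphi$ conjugates the whole semigroup. Andrist \cite[Section 5.1]{Andrist} asked, in the context of bounded domains, how small a sub-semigroup can be and still force holomorphicity. We show that for his main theorem, in dimension at least two, finitely many maps are enough. The embedded line can moreover be replaced by any entire curve.

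\begin{theorem*}[\ref{thm_main} and \ref{thm_lower}]
Let $X$ be a Stein manifold of dimension $n\ge2$ admitting a non-constant holomorphic map $\CC\to X$. Then there are $F_1,\dots,F_q\in\End(X)$ with the following property: a bijection $\varphi$ of $X$ onto a connected complex space is biholomorphic or antibiholomorphic as soon as the $q$ maps $\varphi\circ F_j\circ\varphi^{-1}$ are holomorphic.

If $X$ contains a properly embedded line, one can take $q=\lfloor 3n/2\rfloor+6$. For every $n\ge2$ there is such an $X$ which requires $q\ge\lfloor 3n/2\rfloor$.
\end{theorem*}

No continuity or measurability of $\varphi$ is assumed, and nothing is assumed about the other endomorphisms of either space. Theorem \ref{thm_main} also applies to singular and to non-Stein subspaces of $\CC^N$. If the whole semigroups are isomorphic, we obtain (anti)biholomorphicity for every Stein space with an entire curve, however singular and of any finite or infinite dimension (Theorem \ref{thm_singular}). Neither hypothesis of the main theorem can be dropped. On $\CC$ even countably many endomorphisms never suffice (Proposition \ref{prop_line}). Every Stein manifold without entire curves embeds properly in a Stein manifold for which the whole semigroup does not suffice (Theorem \ref{thm_converse}).

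Two ideas come from earlier work. As in \cite{Andrist}, we turn a function $f$ into an endomorphism $\gamma\circ f$ by means of a curve $\gamma$. As in \cite{BM}, a Fatou--Bieberbach domain gives access to the topology. Here, however, we use the \emph{relations} between finitely many functions. The joint image of $z_1,z_2,z_1+z_2$ encodes all translations of $\CC$ at once. A single Fatou--Bieberbach map then yields Borel measurability, and a category argument in the manner of Banach and Pettis yields continuity.

All complex spaces are reduced and second countable. An \emph{entire curve} is a non-constant holomorphic map from $\CC$, and $\EE$ is the unit disc. We always write $\psi=\varphi^{-1}$ and often omit the sign $\circ$. For standard facts on finite maps and coherent sheaves we refer to \cite{GR}.

\section{Endomorphisms and Conjugation}

\begin{definition}
Let $S\subseteq\End(X)$. A bijection $\varphi:X\to Y$ of complex spaces is \emph{$S$-conjugating} if $\varphi F\psi\in\End(Y)$ for all $F\in S$. It is \emph{iso-conjugating} \cite{Andrist} if $\varphi\End(X)\psi=\End(Y)$. We call $S$ \emph{determining} if, for every complex space $Y$, the inverse of every $S$-conjugating map $X\to Y$ is holomorphic or antiholomorphic.
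\end{definition}

A space and its complex conjugate have the same endomorphisms, so we may replace $Y$ by its conjugate whenever this is convenient.

\begin{lemma}\label{lem_normal}
A holomorphic bijection $\psi$ from a connected complex space $Y$ onto a normal complex space $X$ is biholomorphic.
\end{lemma}
\begin{proof}
The space $X$ is irreducible, and one of the countably many irreducible components $Y_0$ of $Y$ has the dimension of $X$. As $X$ is locally irreducible, the injective map $\psi|Y_0$ is open. Hence $Y_0=\psi^{-1}(\psi(Y_0))$ is open and closed, and $Y_0=Y$. A holomorphic homeomorphism onto a normal space is biholomorphic.
\end{proof}

The next proof uses the averaging device of Bochner and Montgomery \cite{BoMo}.

\begin{lemma}\label{lem_chart}
Let $h:\EE\to V\subseteq\CC$ be a homeomorphism onto a domain. Suppose that $h^{-1}\circ(ah+b)$ is holomorphic wherever it is defined, for $a\in\{1,i\}$ and all $b\in\CC$. Then $h$ is holomorphic or antiholomorphic.
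\end{lemma}
\begin{proof}
Put $k=h^{-1}$ and $T_b=k\circ(h+b)$. Then $T_b\to\id$ locally uniformly as $b\to0$. If $\chi\ge0$ is smooth, of integral one and supported close to $0$, then $T=\int T_b\,\chi(b)$ is holomorphic and invertible near a given point. Since $T(k(w))=\int k(w+b)\chi(b)$ is smooth, so is $k$. By $k(w+b)=T_b(k(w))$, the differentials of $k$ at any two points differ by a non-zero complex factor. Write one of them as $v\mapsto\alpha v+\beta\bar v$. The rotation by $i$ about that point gives a $\lambda\in\CC$ with $i\alpha=\lambda\alpha$ and $-i\beta=\lambda\beta$. Hence $\alpha\beta=0$.
\end{proof}

\begin{definition}
A subset of a complex space is \emph{countably analytic} if it is a countable union of connected, locally closed complex submanifolds.
\end{definition}

Such sets are $\sigma$-compact. Every locally closed analytic set is one, by stratification. So the class is stable under countable unions, finite intersections, finite products and holomorphic preimages. It is stable under holomorphic images by the rank theorem and induction on the dimension.

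\begin{lemma}\label{lem_generic}
Let $u$ be a map with countably analytic graph from a connected complex manifold $M$ to a complex space. Let $u(M)$ be covered by locally closed submanifolds $M_1,M_2,\dots$. Then:
\begin{enumerate}
\item On some non-empty open set, $u$ is holomorphic with values in one $M_j$.
\item In local embeddings, $u(M)$ has Hausdorff dimension at most $2\dim M$.
\item If $\dim M=1$, then $u$ is holomorphic outside a closed countable set.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the graph as a countable union of connected manifolds, each contained in some $M\times M_j$. They project injectively to $M$, so they have dimension at most $\dim M$. Those of dimension $\dim M$ are graphs of holomorphic maps on open sets. The others project to null sets, and to points if $\dim M=1$.
\end{proof}

\begin{lemma}\label{lem_lift}
Let $c:\CC\to Z$ be an injective holomorphic immersion into a complex space which has no limit at $\infty$. If $u$ is a function on a complex space $Y$ and $c\circ u$ is holomorphic, then $u$ is holomorphic.
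\end{lemma}
\begin{proof}
First let $Y=\EE$. The graph $\{(y,t):c(t)=cu(y)\}$ is analytic, so the points near which $u$ is not holomorphic form a closed countable set. If it is non-empty, it has an isolated point $y_0$. As $c$ is continuous and injective, the only possible finite cluster value of $u$ at $y_0$ is $u(y_0)$. So $y_0$ must be a pole. But then $c$ has a limit at $\infty$, a contradiction.

In general, let $\nu$ be the normalization map of $Y$. The function $u\nu$ is holomorphic along every disc. By Hartogs' theorem it is holomorphic on the regular part, from which it extends holomorphically. The extension equals $u\nu$, because every point is the centre of a disc which otherwise lies in the regular part. Hence $u$ is continuous. Composing $cu$ with local left inverses of $c$ shows that $u$ is holomorphic.
\end{proof}

\section{Conjugation of finitely many endomorphisms}

\begin{theorem}\label{thm_main}
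Let $X$ be a complex space such that
\begin{enumerate}
\item $\dim X\ge2$ and $X$ has a holomorphic, not necessarily proper, embedding in $\CC^N$;
\item $X$ contains an entire curve.
\end{enumerate}
Then $X$ has a determining set $S$ of at most $9N+18$ endomorphisms. If $X$ is Stein and contains a properly embedded line, then $N+5$ suffice. If $X$ is normal, every $S$-conjugating map onto a connected complex space is biholomorphic or antibiholomorphic.
\end{theorem}

A Stein manifold of dimension $n\ge2$ embeds in $\CC^N$ with $N=\lfloor3n/2\rfloor+1$, by Eliashberg and Gromov \cite{EG} and Sch\"urmann \cite{Schurmann}. This gives the bound in the introduction.

Let $(z_1,\dots,z_N)$ be the embedding. After an affine change of coordinates, $(z_1,z_2)(X)$ contains a neighbourhood of $0\in\CC^2$. Fix an injective holomorphic map $H=(H_1,H_2):\CC^2\to\CC^2$ with non-dense image, see \cite{RR}. We normalize it so that $H(0)=0$ and $(1,0)\notin\overline{H(\CC^2)}$. Theorem \ref{thm_main} will be deduced from the following criterion.

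\begin{theorem}\label{thm_crit}
Let $\gamma:\CC\to X$ be holomorphic, and let $\alpha_1=\id,\alpha_2,\dots,\alpha_k$ be affine automorphisms of $\CC$ such that $\Gamma=(\gamma\alpha_1,\dots,\gamma\alpha_k):\CC\to X^k$ is an injective immersion. Let $\cF\subseteq\cO(X)$ satisfy:
\begin{enumerate}
\item[(a)] $\cF$ contains $z_1,\dots,z_N$, $z_1+z_2$, $H_1(z_1,z_2)$ and $H_2(z_1,z_2)$.
\item[(b)] $\cF$ contains $g$ and $ig/2$ for some surjective $g:X\to\CC$.
\item[(c)] For some $s\in\cF$ the function $s\gamma$ takes every value infinitely often.
\item[(d)] Let $K\subset\CC$ be any closed discrete set such that $f\gamma(t)\in K$ whenever $t\in K$, $f\in\cF$ and $(f\gamma)'(t)\ne0$. Then $K$ consists of critical points of $\gamma$.
\end{enumerate}
Then $S=\{\gamma\circ\alpha_l\circ f: 1\le l\le k,\ f\in\cF\}$ is determining.
\end{theorem}
\begin{proof}
Let $\varphi:X\to Y$ be $S$-conjugating. Put $\tg=\varphi\gamma$ and $\tG=(\tg\alpha_1,\dots,\tg\alpha_k)$. So far $\tG$ is only a bijection of $\CC$ onto a subset $B\subseteq Y^k$. Let $h:B\to\CC$ be its inverse. By assumption, $\tG f\psi$ is holomorphic for all $f\in\cF$.
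\begin{enumerate}
\item \emph{Visible sets.} Call $R\subseteq\CC^m$ \emph{visible} if its image under $\tG\times\dots\times\tG$ is countably analytic in $Y^{km}$. Points are visible. So is $(f_1,\dots,f_m)(X)$ for $f_1,\dots,f_m\in\cF$, since it corresponds to a holomorphic image of $Y$. By (b), the line $\CC$, the diagonal of $\CC^2$ and the graph of $t\mapsto it/2$ are visible. As $\tG$ is injective, visibility is preserved by countable unions, finite intersections, products, and permutations and projections of coordinates. In particular it is preserved by composing and inverting relations.

The set $R=(z_1,z_2,z_1+z_2)(X)$ is a neighbourhood of $0$ in the graph of addition. That graph therefore equals $\bigcup_{m\ge0}(2/i)^mR$ and is visible. It follows that the graph of $t\mapsto at+b$ is visible for all $a\in\QQ(i)$ and $b\in\CC$.

\item \emph{The map $h$ is Borel measurable.} The set
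\[
U=\{t\in\CC:(t,0)\in H((z_1,z_2)(X))\}
\]
is visible, contains a neighbourhood of $0$ and misses a neighbourhood of $1$. Given $t\ne t'$, choose $a\in\QQ(i)$ with $a(t'-t)$ close to $1$. Then the visible set $t+a^{-1}U$ contains a neighbourhood of $t$ and misses one of $t'$. Taking finite intersections and unions, we can separate any two disjoint compact sets by a visible set. Hence every compact subset of $\CC$ is a countable intersection of visible sets. The preimage of a visible set under $h$ is $\sigma$-compact, so $h$ is Borel.

\item \emph{The set $B$ is finite dimensional.} Write $B=\bigcup_jM_j$ with connected locally closed submanifolds $M_j$. The sets $h(M_j)$ are Borel images of Polish spaces and so have the Baire property \cite[21.6]{Kechris}. One of them, say $h(M_1)$, is not meagre. By Pettis' theorem \cite[9.9]{Kechris}, $h(M_1)-h(M_1)$ is a neighbourhood of $0$. So $B$ is covered by the images of the maps
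\[
M_1\times M_1\to B,\qquad (y,y')\mapsto\tG\bigl(m(h(y)-h(y'))\bigr),\qquad m\in\NN.
\]
Their graphs are countably analytic. By Lemma \ref{lem_generic}, $d=\sup_j\dim M_j$ is finite. As $B$ is uncountable, $d\ge1$.

\item \emph{Continuity on a piece of $B$.} Let $\oplus$ be the addition of $\CC$ transported to $B$, and let $M$ be one of the $M_j$ of dimension $d$. By Lemma \ref{lem_generic} there are non-empty open sets $M',M''\subseteq M$ such that $\oplus$ maps $M'\times M''$ holomorphically into some $M_l$. For each $y\in M'$, the map $b\mapsto y\oplus b$ from $M''$ to $M_l$ is injective. By the maximality of $d$ it is an open embedding.

The restriction of the Borel map $h$ to some comeagre set $G\subseteq M_l$ is continuous \cite[8.38]{Kechris}. Let $y_m\to y$ in $M'$. By Baire's theorem there is a $b\in M''$ such that $y\oplus b$ and all $y_m\oplus b$ lie in $G$. Then $h(y_m)+h(b)\to h(y)+h(b)$. Thus $h$ is continuous on all of $M'$. By invariance of domain, $d=1$ and $h$ maps a disc $\Delta\subseteq M'$ homeomorphically onto a domain $V\subseteq\CC$.

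\item \emph{Holomorphicity outside a countable set.} For $a\in\{1,i\}$ and $b\in\CC$, the map $h^{-1}\circ(ah+b)$ between open subsets of $\Delta$ is continuous and has countably analytic graph. It is holomorphic outside a closed countable set, hence everywhere. By Lemma \ref{lem_chart}, after conjugating $Y$ if necessary, $\tG$ is holomorphic on $V$. Translations have visible graphs, so the graph of $\tG$ over each $V+b$ is countably analytic in $\CC\times Y^k$. By Lemma \ref{lem_generic}, the points near which $\tg$ is not holomorphic form a closed countable set $E\subset\CC$.

\item \emph{The set $E$ is empty.} For $f\in\cF$ we have
\begin{equation}\label{eq_semi}
\tg\circ(f\gamma)=G_f\circ\tg,\qquad\text{where } G_f=\varphi\gamma f\psi\in\End(Y).
\end{equation}
Let $e=s\gamma$ with $s$ as in (c). If $t\notin E$, then $\tg e$ is holomorphic near $t$. Since $e$ is locally a finite branched covering, $\tg$ is holomorphic near $e(t)$. So $e^{-1}(E)\subseteq E$. If $E\neq\emptyset$, then $E$ is infinite, and the iterates of $e$ are normal on $\CC\setminus E$ by Montel's theorem. Thus $E$ contains the Julia set of the transcendental entire function $e$. That set is non-empty and perfect, see \cite{Bergweiler}, hence uncountable. This is a contradiction.

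\item \emph{Conclusion.} By \eqref{eq_semi}, the critical set of $\tg$ is a set $K$ as in (d). Since $\Gamma$ is an immersion, so is $\tG$. If $\tg$ had a limit at $\infty$, then so would $\tg e$ by \eqref{eq_semi}, contradicting (c). Lemma \ref{lem_lift} with $c=\tG$ now shows that $f\psi$ is holomorphic for all $f\in\cF$. As $\cF$ contains the components of an embedding, $\psi$ is holomorphic. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
First let $X$ be Stein and $\gamma$ a proper embedding. By Cartan's Theorem B there is an $r\in\cO(X)$ with $r\gamma=\id$. Take $k=1$ and the $N+5$ functions
\[
z_1,\dots,z_N,\quad z_1+z_2,\quad H_1(z_1,z_2),\quad H_2(z_1,z_2),\quad g=ir/2,\quad s=\sin(r+1).
\]
We may add $ig/2$ to $\cF$ at no cost, because $\gamma\circ(ig/2)=(\gamma g)\circ(\gamma g)$. Conditions (a)--(c) are clear. In (d), the function $g$ forces $K\subseteq\{0\}$, and then $s$ forces $K=\emptyset$.

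Now let $\gamma$ be any entire curve, parametrized so that $\gamma'(0)\ne0$. By Baire's theorem, an affine automorphism $\alpha$ can be chosen so that $\gamma\alpha$ separates countably many given pairs of distinct points and is immersive at countably many given points. The analytic set $\{(t,t'):\gamma(t)=\gamma(t')\}$ has dimension one. Choose $\alpha_2$ to separate one pair on each of its irreducible components other than the diagonal. Only countably many pairs then remain unseparated. Choose $\alpha_3$ to separate these, with $\gamma\alpha_3$ immersive at the critical points of $\gamma$. Then $\Gamma$ is an injective immersion with $k=3$.

Let $s=\sin z_j$, where $z_j\gamma$ is non-constant. Choose $c\in\cO(X)$ with $c\gamma(0)=0$ and $(c\gamma)'(0)=1/2$. Fix $\varepsilon>0$ such that $0<|c\gamma(t)|\le\frac23|t|$ and $(c\gamma)'(t)\ne0$ for $0<|t|\le\varepsilon$. Let $\cF$ consist of the functions in (a) and
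\[
s,\quad is/2,\quad c,\quad \varepsilon\exp(\pm z_1),\dots,\varepsilon\exp(\pm z_N).
\]
These are $3N+6$ functions, and (b), (c) hold by Picard's theorem. Let $K$ be as in (d). Iterating $c\gamma$ shows that $K$ misses $\{0<|t|\le\varepsilon\}$. If $t\in K$ and $(z_l\gamma)'(t)\ne0$, then both points $\varepsilon\exp(\pm z_l\gamma(t))$ belong to $K$, and one of them lies in that punctured disc. So (d) holds.

The last assertion is Lemma \ref{lem_normal}.
\end{proof}

\begin{examples}[for Theorem \ref{thm_main}]\hfill
\begin{enumerate}
\item $\CC^n$, $n\ge2$, is determined by $n+5$ endomorphisms.
\item Stein Oka manifolds of dimension at least two contain entire curves, so they have finite determining sets.
\item So does every domain in $\CC^n$, $n\ge2$, with an entire curve. An example is $\{1<|z_1||z_2|^{\sqrt2}<2\}$, one of the domains studied in \cite{AZ}.
\end{enumerate}
\end{examples}

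\section{Conjugation for singular Stein spaces}

A holomorphic bijection onto a non-normal space need not be biholomorphic. For iso-conjugating maps this difficulty can be overcome, and no condition on the dimension is needed.

\begin{theorem}\label{thm_singular}
Let $X$ be a Stein space containing an entire curve, and let $Y$ be a complex space. Then every iso-conjugating map $\varphi:X\to Y$ is biholomorphic or antibiholomorphic.
\end{theorem}

The main point is the following proposition. Its algebraic counterpart is derived in \cite{AK} from Zariski's main theorem. We shall use that the sections of a coherent sheaf which are supported in a given analytic set form a coherent subsheaf \cite{ST}. We write $\Fitt$ for the zeroth Fitting ideal. It lies in the annihilator, commutes with base change and increases on passing to a quotient module.

\begin{proposition}\label{prop_zmt}
Let $\psi:Y\to X$ be a holomorphic bijection onto a Stein space such that $\psi^*\cO(X)=\cO(Y)$. Then $\psi$ is biholomorphic.
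\end{proposition}
\begin{proof}
It suffices to show that $\varphi=\psi^{-1}$ is continuous. For then $\psi$ is finite, and $\psi_*\cO_Y$ is coherent and generated by its global sections, hence equal to $\cO_X$.

For $x\in X$, the map $\psi$ sends a small open neighbourhood of $\varphi(x)$ homeomorphically onto an analytic subset $A$ of a neighbourhood $U$ of $x$. Its germ $A_x$ at $x$ is well defined, and $A$ represents $A_z$ at every $z\in A$. The map $\varphi$ is continuous at $x$ if and only if $A_x=X_x$. Let $S$ be the smallest analytic set containing all discontinuities of $\varphi$, and suppose that $S\ne\emptyset$. Note that $A\setminus S$ is open and closed in $U\setminus S$.
\begin{enumerate}
\item Let $\mathcal B$ be the sheaf on $X$ of holomorphic functions on $X\setminus S$ which are locally bounded on $X$. With $X_1=\overline{X\setminus S}$, it consists of the weakly holomorphic functions on $X_1$ whose class modulo $\cO_{X_1}$ is supported in $S$. So it is coherent. Its analytic spectrum is a finite map $\pi:X'\to X$, biholomorphic over $X\setminus S$, with $X'$ Stein and $\pi^{-1}(S)$ nowhere dense.

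The characteristic function of $A\setminus S$ extends to a locally constant function $e$ on $\pi^{-1}(U)$. Call $x'\in X'$ \emph{good} if $\pi(X'_{x'})\subseteq A_{\pi(x')}$. A point over $A$ is good exactly if $e=1$ there. The good points form an open set, and $A_x\setminus S$ is covered by the images of the germs at the good points over $x$.

\item \emph{Every irreducible component $T$ of $\pi^{-1}(S)$ contains a good point.} Suppose not. Regard $\mathcal C=\mathcal I_S\cdot\Ann(\mathcal B/\cO_X1)\cdot\mathcal B$ as a coherent ideal on $X'$. Its zero set is $\pi^{-1}(S)$, and all germs of $\pi_*\mathcal C$ are pull-backs of germs of $\mathcal I_S$. The functions which belong to $\mathcal C$ outside $T$ form a coherent ideal, equal to $\cO_{X'}$ at a general point of $T$. By Theorem A it has a global section $\sigma$ with $\sigma|T\not\equiv0$.

Put $u=\sigma\pi^{-1}$ on $X\setminus S$ and $u=0$ on $S$. For $x\in S$ we have $e\sigma\in(\pi_*\mathcal C)_x$, since the good points are not in $T$. So $u$ agrees on $A_x$ with a germ in $\mathcal I_{S,x}$. Hence $u\psi\in\cO(Y)$, and so $u\in\cO(X)$. By continuity $\sigma=u\pi$ vanishes on $T$, a contradiction.

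\item Let $S'$ be the union of the singular locus of $S$ and of those sets $\pi(T)$ which are not irreducible components of $S$. It is analytic and nowhere dense in $S$. For $x'$ over $x\in S\setminus S'$ we have $\pi(X'_{x'})\supseteq S_x$, since a finite map from a pure-dimensional space to a manifold of the same dimension is open. Put
\[
\Omega=\{x\in S\setminus S':A_x\supseteq S_x\},\qquad E=S\setminus(S'\cup\Omega).
\]
The set $E$ is closed in $X\setminus S'$. Over $x\in E$ there is no good point, so $A_x\subsetneq S_x$. As $Y$ is second countable, $E$ is covered by countably many nowhere dense locally analytic subsets of $S\setminus S'$.

Therefore, if $\pi(T)$ is a component of $S$, then $T\cap\pi^{-1}(\Omega)$ is connected and dense in $T$. Its good points form an open and closed subset by step 1, which is non-empty by step 2. So all points over $\Omega$ are good, and $A_x=X_x$ for $x\in\Omega$. By the minimality of $S$ there is a point $x_0\in E$.

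\item Let $W$ be the disjoint union of $X'$ and the normalization of $S$. Let $p:W\to X$ be the natural finite map and $\mathcal A=p_*\cO_W$. Let $\mathcal T\subseteq\mathcal A\otimes_{\cO_X}\mathcal A$ be the subsheaf of sections supported in $S'$, an $\mathcal A$-module through the second factor. Put
\[
\mathcal N=\mathcal A/\Fitt_{\mathcal A}\mathcal T,\qquad \mathcal J=\Fitt_{\cO_X}\mathcal N.
\]
The zeros of $\mathcal J$ lie in $S'$, so there is a global section $f$ of $\mathcal J\cap\mathcal I_{S'}$ with $f(x_0)\ne0$. Let $u=f$ on $E$ and $u=0$ elsewhere. As $\Omega$ is dense in $S$, $u$ is discontinuous at $x_0$. We reach a contradiction by showing that $u\psi\in\cO(Y)$, that is, $u$ is holomorphic on each $A_x$. This is clear for $x\notin S'$.

Let $x\in S'$ and $R=\cO_{X,x}$. Let $P$ be the union of the germs $p(W_w)$, $w\in p^{-1}(x)$, which lie in $A_x$. Let $Q$ be the union of the branches of $S_x$ which do not. By steps 1 and 3,
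\[
P\subseteq A_x\subseteq P\cup Q,\qquad P\cap E=\emptyset,\qquad Q\cap A_x\subseteq E\cup S'.
\]
In particular $P\cap Q\subseteq S'$. Let $M$ and $M'$ be the products of the factors $\cO_{W,w}$ of $\mathcal A_x$ which define $P$ and $Q$, and let $I(P),I(Q)\subseteq R$ be their annihilators. Then $M\otimes_RM'$ is a direct summand of $\mathcal T_x$, whence
\[
(\Fitt_{\mathcal A}\mathcal T)_x\,M'\subseteq\Fitt_{M'}(M\otimes_RM')=(\Fitt_RM)M'\subseteq I(P)M'.
\]
So $M'/I(P)M'$ is a quotient of $\mathcal N_x$, and
\[
\mathcal J_x\subseteq\Fitt_R(M'/I(P)M')\subseteq I(P)+\Fitt_RM'\subseteq I(P)+I(Q).
\]
Write $f=a+b$ with $a\in I(P)$ and $b\in I(Q)$. Then $u=0=a$ on $P$, and $u=f=a$ on $Q\cap A_x$. Thus $u=a$ on $A_x$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_singular}]
Choose an entire curve $\gamma$ and $g\in\cO(X)$ with $g\gamma$ non-constant. Put $\tg=\varphi\gamma$.
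\begin{enumerate}
\item \emph{For $f\in\cO(X)$, the function $u=f\psi$ is continuous.} The map $\tg eu$ is holomorphic for every entire function $e$. Let $y_m\to y$. If $u(y_m)\to\infty$, we can choose $e$ so that $\tg eu$ alternates between two values along a subsequence, which is absurd. So $u$, and likewise $g\psi$, is locally bounded. Suppose that $u(y_m)\to w\ne u(y)$. Given $t\in\CC$, take $e$ affine with $e(u(y))=0$ and $e(w)=t$. The points $\tg eu(y_m)$ tend to $\tg(0)$, and the values of $g\psi$ at them tend to $g\gamma(t)$. So $g\gamma$ is bounded, contradicting Liouville's theorem.

\item The holomorphic map $\tg g\psi$ has uncountable image. Hence there is a disc $\delta:\EE\to Y$ such that $\tg h$ is an embedding, where $h=g\psi\delta$. The map $h$ is continuous and injective, and all $\tg\circ(ah+b)$ are holomorphic. So Lemma \ref{lem_chart} applies, and we may assume that $h$ is holomorphic. Varying $b$, we see that $\tg$ is holomorphic on $\CC$.

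\item Given $u=f\psi$ and $y\in Y$, choose $b$ such that $\tg$ is immersive at $u(y)+b$. As $u$ is continuous and $\tg\circ(u+b)$ is holomorphic, $u$ is holomorphic near $y$. Thus $\psi^*\cO(X)\subseteq\cO(Y)$. Step 1 and this argument also apply to $Y$, with $\tg$ and $g\psi$ in place of $\gamma$ and $g$, and give the reverse inclusion. Global functions define the topology of the Stein space $X$ and provide local embeddings. So $\psi$ is holomorphic, and Proposition \ref{prop_zmt} applies. \qedhere
\end{enumerate}
\end{proof}

\section{Necessity of the conditions}

\subsection{The number of endomorphisms}
We combine Forster's obstruction to immersions \cite{Forster} with a manifold that has very few endomorphisms.

\begin{theorem}\label{thm_lower}
For every $n\ge2$ there is a connected affine algebraic manifold $X$ of dimension $n$, containing a properly embedded line, with the following property. For every $S\subset\End(X)$ with fewer than $\lfloor3n/2\rfloor$ elements, there is an $S$-conjugating homeomorphism of $X$ onto a singular complex space.
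\end{theorem}
\begin{proof}
Put $m=\lfloor n/2\rfloor$.
\begin{enumerate}
\item Let $V\subset\PP^{n+1}$ be a very general hypersurface of large degree $d$. It is Kobayashi hyperbolic \cite{Brotbek} and has no non-trivial automorphism \cite{MM}. By the theorems of Lefschetz and Noether--Lefschetz, its Picard group is generated by the hyperplane class $h$. A non-constant endomorphism of $V$ multiplies $h$ by an integer $a\ge1$ and is finite. Since $K_V$ is ample, the ramification formula gives $a=1$. So it has degree one and is the identity.

Let $\pi:V'\to V$ be the blow-up of the base locus of a general pencil of hyperplane sections. Embed $V'\subset V\times\PP^1$ by the Segre map. An exceptional fibre $L$ of $\pi$ is a line. Fix $o\in L$ and consider the forms of degree $\ell$ whose restriction to $L$ vanishes to order at least $\ell$ at $o$. Their only base point is $o$, and as $n\ge2$ some of them cut $V'$ smoothly at $o$. By Bertini's theorem a general one defines a smooth ample divisor $D\subset V'$ with $D\cap L=\{o\}$. Then $X=V'\setminus D$ is affine and contains the closed line $L\setminus\{o\}$.

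\item Let $F\in\End(X)$. A holomorphic map into a compact hyperbolic manifold extends across a smooth divisor \cite{Kwack}, so $\pi F$ extends to $V'$. The extension is constant on rational curves and descends to an endomorphism of $V$. If this is the identity, then $F=\id$. Otherwise $F$ maps into a fibre of $\pi|X$, which is a point or a plane domain. So every $F\ne\id$ factors holomorphically through a function $u_F\in\cO(X)$.

\item For large $\ell$ there is no holomorphic immersion $X\to\CC^{n+m-1}$. Indeed, let $s_m\in H^{2m}(V',\ZZ)$ be the corresponding component of $c(TV')^{-1}$. An immersion would have a normal bundle of rank $m-1$, so $s_m|X=0$. Then $s_m$ is in the image of the Gysin map from $H^{2m-2}(D,\ZZ)$. As $2m-2<n-1$, every class in this group is restricted from $V'$, by the Lefschetz theorem. So $s_m$ is a multiple of $[D]$ and is divisible by $\ell$.

A smooth fibre of $V'\to\PP^1$ is a hypersurface of degree $d$ in $\PP^n$ with trivial normal bundle in $V'$. On it, $c(TV')^{-1}=(1+dh)(1+h)^{-n-1}$, so the degree of $s_mh^{n-1-m}$ is
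\[
(-1)^m d\left[\binom{n+m}{m}-d\binom{n+m-1}{m-1}\right].
\]
This is non-zero for large $d$. We take $\ell$ larger than its absolute value.

\item If $S$ has fewer than $n+m$ elements, there is therefore a non-zero tangent vector at some $x\in X$ annihilated by all $du_F$, $F\in S\setminus\{\id\}$. Choose coordinates centred at $x$ in which it is $\partial/\partial w_1$. Let $Y$ be $X$ with $\cO_{X,x}$ replaced by the subring $\{f:\partial f/\partial w_1(0)=0\}$. This is a singular complex space, modelled near $x$ on the image of
\[
w\mapsto(w_1^2,w_1^3,w_2,\dots,w_n,w_1w_2,\dots,w_1w_n).
\]
The identity $X\to Y$ is holomorphic, and each $u_F$ is holomorphic on $Y$. So the identity is $S$-conjugating. \qedhere
\end{enumerate}
\end{proof}

\subsection{The dimension}

\begin{proposition}\label{prop_line}
For every countable family of entire functions there is a discontinuous bijection of $\CC$ commuting with all of them.
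\end{proposition}
\begin{proof}
Add the identity to the family, and let $f_j$ be the non-constant members. Restrict them to the rational discs on which they are injective. Let $\mathcal P$ be the countable set of finite compositions of these restrictions and their inverses. Take a countable set $E$, invariant under all $f_j$ and $f_j^{-1}$, which contains the values of the constant members, the critical points of the $f_j$ and the isolated fixed points of the maps in $\mathcal P$. For $t\notin E$, evaluation is a bijection from the germs at $t$ of maps in $\mathcal P$ onto the grand orbit $O(t)$ of $t$ under the $f_j$.

Iversen's theorem \cite{Iversen} states that a branch of $f_j^{-1}$ at the initial point of a path can be continued along arbitrarily close paths with the same initial point. Fix $w\in\mathcal P$ and consider the paths starting in its domain, with the uniform topology. Those along which $w$ can be continued factor by factor, through local biholomorphisms, form an open set. It is dense by induction on the number of factors, because such a continuation maps a neighbourhood of a path homeomorphically onto a neighbourhood of the image path.

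By Baire's theorem in the space of all paths, we find a path with end points $t_0,t_1\notin E$ in different grand orbits, such that all germs from $\mathcal P$ at either end continue in this way to the other end. Continuation gives a bijection $O(t_0)\to O(t_1)$ commuting with all $f_j$. Use it to interchange these two countable sets, and fix all other points.
\end{proof}

\subsection{The entire curve}
Together with Theorem \ref{thm_singular}, the next result says that a Stein manifold can replace $\CC$ in Andrist's theorem if and only if it contains an entire curve. The proof uses balanced domains of the kind studied by Azukawa \cite{Azukawa}. The argument with well-founded trees is modelled on non-universality proofs for Banach spaces, see \cite{Bourgain}.

\begin{theorem}\label{thm_converse}
Every Stein manifold $M$ without entire curves embeds properly in a connected Stein manifold which admits an iso-conjugating map onto a Stein manifold that is neither holomorphic nor antiholomorphic.
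\end{theorem}
\begin{proof}
For a domain $A$ in affine space, write $A^c$ for its image under complex conjugation.
\begin{enumerate}
\item Embed $M$ in $\CC^N$ as the common zero set of entire functions $g_1,\dots,g_m$. Let $A\supset M$ be the set on which none of the functions $g_j$ and $z_lg_j$ takes the value $1$ or $2$. This is the complement of a hypersurface. So $A$ is a Stein domain, and plurisubharmonic functions on $A$ which are bounded above are constant. Along a holomorphic map $\CC\to A$ all $g_j$ and $z_lg_j$ are constant, by Picard's theorem. Such a map is constant or lies in $M$. Hence $A$ has no entire curve.

\item Let $s$ range over the non-empty finite sequences of natural numbers, and fix $\delta_s>0$ with $\sum\delta_s\le1/2$. We choose recursively closed discs $D_s\subset\PP^1$ and numbers $0<\varepsilon_s\le\delta_s$. The discs for sequences of length one are pairwise disjoint. Given $D_s$, let $\lambda_s$ be a linear form of norm one on $\CC^2$ vanishing at its centre. Take $\varepsilon_s$ so small that
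\[
q_s([v])=\max\{\varepsilon_s\log(|\lambda_s(v)|/\|v\|),\,-1\}\le 0
\]
is at least $-\delta_s$ outside $D_s$. The discs for the immediate successors of $s$ are pairwise disjoint and lie in $\{q_s=-1\}\subseteq D_s$.

A \emph{tree} is a set of finite sequences of natural numbers which is closed under initial segments. It is \emph{well-founded} if it has no infinite branch. For a tree $T$, let $T^*$ consist of all sequences $(j,t)$ with $j\in\NN$ and $t\in T$. Put
\[
\rho_T(v)=\log\|v\|+\sum_{s\in T^*}q_s([v]),\qquad \rho_T(0)=-\infty,\qquad Z_T=\{\rho_T<0\}.
\]
Each $\varepsilon_s\log\|v\|+q_s([v])$ is plurisubharmonic. So $\rho_T-\frac12\log\|\cdot\|$ is a decreasing limit of plurisubharmonic functions, and $Z_T\subseteq\CC^2$ is a balanced Stein domain containing the unit ball.

\item \emph{If $T$ is well-founded, every holomorphic or antiholomorphic $F:A\to Z_T$ is constant.} The sequences $s$ for which $D_s$ contains a given point form a chain, so only finitely many of them are in $T^*$. Thus $\rho_T$ is finite off the origin, and $Z_T$ meets each line through $0$ in a bounded disc. By step 1, $\rho_T\circ F$ is constant. Unless $F\equiv0$, the constant is finite and the summand $\frac12\log\|F\|$ is pluriharmonic. Then $[F]:A\to\PP^1$ is constant. So $F$ is bounded, hence constant.

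\item Let $\mathfrak T$ be the set of trees for which there is a non-constant holomorphic map $Z_T\to A\times A^c$. If $T$ has an infinite branch, then $\sum_{s\in T^*}q_s=-\infty$ at some point of each $D_{(j)}$. So $Z_T$ contains infinitely many lines through $0$. A holomorphic map to $A\times A^c$ is constant on them, and hence constant. Thus all trees in $\mathfrak T$ are well-founded.

The set $\mathfrak T$ is a Souslin set in the Polish space of trees. Indeed, let $B_0,B_1,\dots$ be the rational open balls in $\CC^2$, with $B_0=\{\|v\|<1/2\}$. The condition $\overline{B_j}\subset Z_T$ is open in $T$, since it is witnessed by a finite partial sum. In the product of the space of trees with the Polish spaces of holomorphic maps $F_j:B_j\to A\times A^c$, impose two conditions: $F_0$ is non-constant, and $F_j=F_l$ on $B_j\cap B_l$ whenever $\overline{B_j}\cup\overline{B_l}\subset Z_T$. They define a Borel set whose projection is $\mathfrak T$.

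The well-founded trees do not form a Souslin set \cite[27.1 and 32.B]{Kechris}. So there is a well-founded $T\notin\mathfrak T$. Put $Z=Z_T$.

\item All holomorphic maps in either direction between $A$ and $Z$, or between $A$ and $Z^c$, are constant. Hence $\End(A\times Z)=\End(A)\times\End(Z)$, and likewise for $Z^c$. The map $(a,v)\mapsto(a,\bar v)$ from $A\times Z$ to $A\times Z^c$ is therefore iso-conjugating. It is neither holomorphic nor antiholomorphic, and $M\times\{0\}$ is closed in $A\times Z$. \qedhere
\end{enumerate}
\end{proof}

\section{Open questions}

Let $q_n$ be the least number such that every $n$-dimensional Stein manifold with a properly embedded line has a determining set of that size. We have shown that $\lfloor3n/2\rfloor\le q_n\le\lfloor3n/2\rfloor+6$ for $n\ge2$. The additive constant remains undetermined.

\begin{question}
Does $q_n$ equal the embedding dimension $\lfloor3n/2\rfloor+1$?
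\end{question}

The endomorphisms in Theorem \ref{thm_main} all factor through one entire curve. Fewer may do on a manifold which has many endomorphisms of higher rank.

\begin{question}
What is the smallest determining set of $\CC^n$, $n\ge2$? Can it consist of a single map?
\end{question}

\end{document}
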